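\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A short proof that there are no subcritical solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kozlov, Lokharu and Wheeler that two-dimensional solitary gravity waves with arbitrary vorticity cannot travel at subcritical speed. As in their theorem, the wave need only decay in one direction, and at no particular rate. We work in the physical variables, where the gradient of the flow force flux function is a complex square. Its elliptic equation and its boundary values then take a few lines each, and the Hopf lemma at one distant point of the bed finishes the proof. No spectral theory, asymptotic expansions or a priori estimates are needed.
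\end{abstract}
\maketitle

\section{Introduction}\label{s:introduction}

A solitary wave on water of depth $d$ is a steadily moving disturbance which dies out at large distances. Its speed $c$ is measured against the speed of infinitesimal long waves by the \emph{Froude number}, which for irrotational flow under gravity $g$ is
\[
  F=\frac{\abs{c}}{\sqrt{gd}}.
\]
Craig and Sternberg~\cite{CS88} proved that solitary waves with $F>1$ are symmetric and monotone on each side of a crest, and conjectured that there are no others. The \emph{subcritical} range $F<1$ was finally excluded by Kozlov, Lokharu and Wheeler~\cite{KLW21}, who also allowed for vorticity and for waves which decay in just one direction. In this paper we derive their theorem from two short calculations and the classical maximum principle.

\subsection{Historical discussion}

The early results need a sign or smallness assumption. For irrotational waves of elevation, $F>1$ follows from an integral identity of Starr~\cite{Starr47}, justified by Amick and Toland~\cite{AT81} and by McLeod~\cite{McLeod84}. Wheeler~\cite{Wheeler15} extended this conclusion to flows with vorticity. Symmetric and monotone waves of depression were excluded by Keady and Pritchard~\cite{KP74}, and subcritical waves with $F$ close to $1$ in~\cite{KK10,KKL17}.

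The general case was settled in~\cite{KLW21} by means of a new \emph{flow force flux function}. It is named after the momentum invariant of Benjamin and Lighthill~\cite{BL54} and is defined in hodograph variables. A lengthy computation shows that it obeys a maximum principle, and hence is positive. Center manifold theory~\cite{Mielke90,GW08}, the Harnack inequality and an eigenfunction expansion then give exact asymptotics for a subcritical wave, and these contradict the positivity.

Lokharu~\cite{Lok20a} extended the flux function to a family, with one member for each laminar flow. He used this family in~\cite{Lok20b} to prove the Benjamin--Lighthill conjecture together with its cases of equality, and \cite[Theorem~2.1(iii)]{Lok20b} gives a second proof that subcritical solitary waves do not exist. These two papers are the closest to ours. Both work in hodograph variables and take the elliptic equation from~\cite{KLW21}. The second, which treats waves with no limit at infinity, also draws on a priori bounds for the surface and the bed velocity, and on the monotonicity of two auxiliary functions along the laminar family. For irrotational waves, flow force functions in the physical variables appear in~\cite{Basu20,LW25}.

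\subsection{Statement of the main result}

In a frame moving with the wave, the fluid occupies
\[
  D=\{(x,y)\in\R^2 : 0<y<d+\eta(x)\}.
\]
The velocity $(u,v)$ and the pressure $P$ satisfy the steady Euler equations with unit density,
\begin{equation}\label{eqn:euler}
  \begin{alignedat}{2}
    (u-c)u_x+vu_y&=-P_x &\qquad&\text{in } D,\\
    (u-c)v_x+vv_y&=-P_y-g &&\text{in } D,\\
    u_x+v_y&=0 &&\text{in } D,\\
    v&=0 &&\text{on } y=0,\\
    v=(u-c)\eta',\quad P&=P_{\mathrm{atm}} &&\text{on } y=d+\eta.
  \end{alignedat}
\end{equation}
Following~\cite{KLW21}, we consider \emph{half-solitary} waves, which approach a shear flow on one side,
\begin{equation}\label{eqn:asym}
  \eta\to0,\quad u\to U(y),\quad v\to0\qquad\text{as } x\to+\infty,
\end{equation}
and which are \emph{unidirectional},
\begin{equation}\label{eqn:uni}
  \inf_D\,(u-c)>0.
\end{equation}
In the presence of vorticity the Froude number is defined by
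\begin{equation}\label{eqn:F}
  \frac1{F^2}=g\int_0^d\frac{dy}{(U(y)-c)^2}.
\end{equation}

\begin{theorem}[Kozlov--Lokharu--Wheeler]\label{t:informal}
  If a bounded classical solution of \eqref{eqn:euler}--\eqref{eqn:uni} has $F<1$, then $\eta\equiv0$, $u\equiv U$ and $v\equiv0$.
\end{theorem}

The precise version is Theorem~\ref{t:main}. Its hypotheses are somewhat weaker than those of~\cite{KLW21}, whose exact statement we recover as Corollary~\ref{c:height}. Together with earlier work on $F\ge1$, the theorem shows that every nontrivial half-solitary wave is a supercritical, symmetric and monotone wave of elevation. That deduction is given in \cite[Corollary~2.2]{KLW21}, and we do not repeat it.

\subsection{Strategy of the proof}

Let $\psi$ be the stream function and take $g=1$. We compare the wave with the laminar flow obtained from the flow at infinity by adding a constant $\mu$ to the square of the speed on every streamline. If $V(\psi)$ is the speed of this comparison flow, then the flux function $\Phi$ is determined by
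\[
  \Phi_y+i\Phi_x=\big(\psi_y-V(\psi)+i\psi_x\big)^2,\qquad \Phi=0\ \text{ on the bed}.
\]
We show that $\abs{\Delta\Phi}\le M\abs{\nabla\Phi}$ for a constant $M$, and that on the surface
\[
  \Phi=\Big(\eta+\frac\mu2\Big)^2+\frac{\mu^2}{4}\Big(\frac1{F^2}-1+o(1)\Big)\qquad\text{as }\mu\to0.
\]
Thus $\Phi\ge0$ when $F<1$ and $\mu$ is small. Far out on the bed, a small $\mu$ makes $V$ equal to the actual speed of the fluid. At such a point $\nabla\Phi=0$, and the Hopf lemma forces $\Phi\equiv0$.

For $\mu=0$, our $\Phi$ is the function of~\cite{KLW21} in different coordinates, and the discovery that it obeys a maximum principle belongs to that paper. The dependence on a parameter, the minimization of the quadratic boundary values, and the idea of matching the bed speed in order to apply the Hopf lemma all come from~\cite{Lok20a}. Our contribution is to shorten the argument in three places.
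\begin{enumerate}
  \item The elliptic equation is read off from a Cauchy--Riemann type system in the physical variables. This replaces the hodograph computation of \cite[Proposition~3.1]{KLW21}, on which both earlier proofs rest.
  \item The surface values are found in a closed form which displays $F$. Flow force constants, conjugate flows and auxiliary monotonicity lemmas drop out.
  \item The matching is done near infinity, where $\mu$ is automatically small. Neither asymptotic expansions nor a priori estimates are then required.
\end{enumerate}

Section~\ref{s:prelim} introduces the stream function and the comparison flows, and states the result precisely. Section~\ref{s:proof} contains the proof.

\section{Statement of the problem}\label{s:prelim}

\subsection{Notation}

A function is in $C^k(\overline D)$ if its derivatives up to order $k$ extend continuously to $\overline D$; no uniform bound is implied. The H\"older spaces $C^{k,\gamma}$, with $0<\gamma<1$, consist of functions whose norm over the whole domain is finite. They appear only in Corollary~\ref{c:height}.

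\subsection{Reformulation}

We use the standard stream function formulation; see~\cite{CS04} or \cite[Section~2.2]{KLW21}. Choose units in which $g$ and the mass flux are both $1$, and define $\psi$ by $\psi_x=-v$, $\psi_y=u-c$ and $\psi(x,0)=0$. By \eqref{eqn:uni} the level sets of $\psi$ are graphs, and
\begin{equation}\label{eqn:range}
  0\le\psi\le1\qquad\text{in } D.
\end{equation}
The vorticity is constant on each level set, so it is a function $\omega(\psi)$. With Bernoulli's law and its constant $R$, the system \eqref{eqn:euler} becomes
\begin{equation}\label{eqn:stream}
  \begin{alignedat}{2}
    \Delta\psi+\omega(\psi)&=0 &\qquad&\text{in } D,\\
    \psi&=0 &&\text{on } y=0,\\
    \psi=1,\quad \tfrac12\abs{\nabla\psi}^2+y&=R &&\text{on } y=d+\eta.
  \end{alignedat}
\end{equation}
The flow at infinity is a laminar solution $\Psi\in C^2([0,d])$ of the same problem, with $\Psi'=U-c$:
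\begin{equation}\label{eqn:laminar}
  \Psi''+\omega(\Psi)=0,\quad \Psi'>0,\quad \Psi(0)=0,\quad \Psi(d)=1,\quad \tfrac12\Psi'(d)^2+d=R.
\end{equation}
Condition \eqref{eqn:asym} says that, for each fixed $y\in[0,d)$,
\begin{equation}\label{eqn:limit}
  \eta(x)\to0,\quad \psi(x,y)\to\Psi(y),\quad \nabla\psi(x,y)\to(0,\Psi'(y))\qquad\text{as } x\to+\infty,
\end{equation}
and \eqref{eqn:F} reads $F^{-2}=\int_0^d(\Psi')^{-2}\,dy$.

\subsection{Comparison flows}

Call a real number $\mu$ \emph{admissible} if $\mu>-\min(\Psi')^2$. Since $\Psi$ is a $C^2$ diffeomorphism of $[0,d]$ onto $[0,1]$, each admissible $\mu$ defines a positive function $V\in C^1([0,1])$ by
\begin{equation}\label{eqn:V}
  V(\Psi(y))=\sqrt{\Psi'(y)^2+\mu}.
\end{equation}
Differentiating the square of \eqref{eqn:V} and using \eqref{eqn:laminar} gives
\begin{equation}\label{eqn:Vode}
  VV'=-\omega.
\end{equation}
We also set
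\begin{equation}\label{eqn:I}
  I(\mu)=\int_0^d\frac{4\,dy}{\big(\Psi'+\sqrt{(\Psi')^2+\mu}\,\big)^2}.
\end{equation}
This is a continuous function of $\mu$, and $I(0)=F^{-2}$.

\subsection{Precise statement of the main result}

\begin{theorem}\label{t:main}
  Let $\omega\in C([0,1])$, let $\eta\in C^1(\R)$ be bounded with $d+\eta>0$, and let $\psi\in C^2(\overline D)$ have bounded gradient. Suppose that \eqref{eqn:range}--\eqref{eqn:limit} hold and that $F<1$. Then $\eta\equiv0$ and $\psi\equiv\Psi$.
\end{theorem}

Here unidirectionality is assumed only at infinity; for the wave itself, \eqref{eqn:range} is enough.

In~\cite{KLW21} the theorem is stated for the height $y=h(q,p)$ of the streamline $\psi=p$ above the point $x=q$. On the strip $S=\R\times(0,1)$, this function solves
\begin{equation}\label{eqn:height}
  \begin{alignedat}{2}
    \Big(\frac{1+h_q^2}{2h_p^2}\Big)_p-\Big(\frac{h_q}{h_p}\Big)_q+\omega(p)&=0 &\qquad&\text{in } S,\\
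    \frac{1+h_q^2}{2h_p^2}+h&=R &&\text{on } p=1,\\
    h&=0 &&\text{on } p=0,
  \end{alignedat}
\end{equation}
and \eqref{eqn:uni} gives $\inf h_p>0$. The next statement is \cite[Theorem~2.1]{KLW21}. Its proof is only a change of variables.

\begin{corollary}\label{c:height}
  Let $\omega\in C^{0,\gamma}([0,1])$, and let $h(q,p)$ and $H(p)$ be solutions of \eqref{eqn:height} in $C^{2,\gamma}(\overline S)$ with $\inf h_p>0$ and $\inf H_p>0$. Suppose that $w=h-H$ tends to $0$ as $q\to+\infty$, and that $F^{-2}=\int_0^1H_p^3\,dp>1$. Then $w\equiv0$.
\end{corollary}

\begin{proof}
  Put $d=H(1)$, $\eta=w(\cdot,1)$ and $\Psi=H^{-1}$, and define $\psi\in C^2(\overline D)$ by $\psi(q,h(q,p))=p$. Then \eqref{eqn:range} holds, and the chain rule gives
  \[
    \nabla\psi=\Big({-\frac{h_q}{h_p}},\frac1{h_p}\Big),\qquad
    \Delta\psi=\Big(\frac{1+h_q^2}{2h_p^2}\Big)_p-\Big(\frac{h_q}{h_p}\Big)_q .
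  \]
  So $\nabla\psi$ is bounded and \eqref{eqn:stream} holds. In the same way $\Psi$ satisfies \eqref{eqn:laminar}, and $\int_0^d(\Psi')^{-2}\,dy=\int_0^1H_p^3\,dp$. By the Arzel\`a--Ascoli theorem, $w$ and $\nabla w$ tend to $0$ uniformly in $p$ as $q\to+\infty$. The identity $y=H(\psi)+w(x,\psi)$ and the formula for $\nabla\psi$ now give \eqref{eqn:limit}. Theorem~\ref{t:main} yields $\psi\equiv\Psi$, that is, $h\equiv H$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

Let $\psi$ and $\eta$ be as in Theorem~\ref{t:main}. The condition $F<1$ will not be used until the last step. For admissible $\mu$, with $V$ given by \eqref{eqn:V}, define
\begin{equation}\label{eqn:Phi}
  a=\psi_y-V(\psi),\qquad b=\psi_x,\qquad \Phi(x,y)=\int_0^y(a^2-b^2)(x,y')\,dy'.
\end{equation}
The functions $a,b\in C^1(\overline D)$ are bounded. Hence $\Phi$ is bounded, and it vanishes on the bed.

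\begin{proposition}\label{p:flux}
  The function $\Phi$ belongs to $C^2(\overline D)$ and satisfies
  \begin{alignat}{2}
    \nabla\Phi&=(2ab,\;a^2-b^2) &\qquad&\text{in }\overline D,\label{eqn:grad}\\
    \Delta\Phi&=-2V'(\psi)\,\abs{\nabla\Phi} &&\text{in } D,\label{eqn:pde}\\
    \Phi&=\Big(\eta+\frac\mu2\Big)^2+\frac{\mu^2}4\big(I(\mu)-1\big) &&\text{on } y=d+\eta.\label{eqn:top}
  \end{alignat}
\end{proposition}

\begin{proof}
  Write $k=-V'(\psi)$. By \eqref{eqn:stream} and \eqref{eqn:Vode} we have $\Delta\psi=-kV(\psi)$, and so
  \[
    a_x-b_y=kb,\qquad a_y+b_x=\Delta\psi+k\psi_y=ka.
  \]
  It follows that
  \begin{align*}
    (a^2-b^2)_x-(2ab)_y&=2a(a_x-b_y)-2b(a_y+b_x)=0,\\
    (2ab)_x+(a^2-b^2)_y&=2b(a_x-b_y)+2a(a_y+b_x)=2k(a^2+b^2).
  \end{align*}
  Since $b=0$ on the bed, the first identity gives $\Phi_x=2ab$ when we differentiate under the integral in \eqref{eqn:Phi}. This proves \eqref{eqn:grad} and the regularity of $\Phi$. The second identity is then \eqref{eqn:pde}, because $\abs{\nabla\Phi}=a^2+b^2$.

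  On the surface, $\psi=1$ implies $b=-\eta'\psi_y$, while the Bernoulli conditions in \eqref{eqn:stream} and \eqref{eqn:laminar} give $\abs{\nabla\psi}^2=\Psi'(d)^2-2\eta$. As $\psi_y-a=V(1)$ there and $V(1)^2=\Psi'(d)^2+\mu$, we find
  \[
    \frac{d}{dx}\Phi(x,d+\eta(x))=(a^2-2a\psi_y-b^2)\,\eta'
    =\big(V(1)^2-\abs{\nabla\psi}^2\big)\,\eta'=(2\eta+\mu)\,\eta'.
  \]
  Thus $\Phi=\eta^2+\mu\eta+C$ on the surface for some constant $C$. Letting $x\to+\infty$ in \eqref{eqn:Phi} and using \eqref{eqn:limit} and dominated convergence, we get
  \[
    C=\int_0^d\Big(\Psi'-\sqrt{(\Psi')^2+\mu}\,\Big)^2dy=\frac{\mu^2}4\,I(\mu).
  \]
  Completing the square gives \eqref{eqn:top}.
\end{proof}

The only results we quote are the classical maximum principles for $L=\Delta+B\cdot\nabla$, where the vector field $B$ is bounded but need not be continuous \cite[Theorem~3.1, Lemma~3.4 and Theorem~3.5]{GT83}. Let $f\in C^2(G)\cap C^1(\overline G)$ satisfy $Lf\le0$ in a connected open set $G$. If $G$ is bounded, then $f$ attains its minimum on $\partial G$. If $f$ is not constant, then it does not attain its minimum in $G$, and its inward normal derivative is positive at any boundary minimum where $G$ has an interior tangent ball. The following consequence for the unbounded domain $D$ is standard, and we include its proof for completeness.

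\begin{proposition}\label{p:hopf}
  Let $f\in C^2(\overline D)$ be bounded, with $\abs{\Delta f}\le M\abs{\nabla f}$ in $D$ for some constant $M\ge0$. If $f=0$ on the bed and $f\ge0$ on the surface, then either $f\equiv0$, or $f_y>0$ at every point of the bed.
\end{proposition}

\begin{proof}
  Let $B=-(\Delta f)\nabla f/\abs{\nabla f}^2$ where $\nabla f\ne0$, and $B=0$ elsewhere. Then $\abs B\le M$ and $Lf=0$. With $K=M+1$, the positive function
  \[
    \beta=\sqrt{1+x^2}+\sup_De^{Ky}-e^{Ky}
  \]
  satisfies $L\beta\le1+M-K(K-M)e^{Ky}\le0$. For $\varepsilon>0$ and all large $X$, the sum $f+\varepsilon\beta$ is nonnegative on the boundary of $D\cap\{\abs x<X\}$, and hence inside. Letting $X\to\infty$ and then $\varepsilon\to0$ gives $f\ge0$ in $D$. Every point of the bed is therefore a minimum of $f$, and the claim follows from the strong maximum principle and the Hopf lemma.
\end{proof}

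\begin{proof}[Proof of Theorem~\ref{t:main}]
  We know that $I(0)=F^{-2}>1$ and that $\psi_y(x,0)\to\Psi'(0)>0$ as $x\to+\infty$. We can therefore fix $x_0$ so large that $\psi_y(x_0,0)>0$ and the number
  \begin{equation}\label{eqn:mu}
    \mu=\psi_y(x_0,0)^2-\Psi'(0)^2
  \end{equation}
  is admissible, with $I(\mu)\ge1$. For this $\mu$ we have $\Phi\ge0$ on the surface by \eqref{eqn:top}, so \eqref{eqn:pde} allows us to apply Proposition~\ref{p:hopf} to $\Phi$. But $V(0)=\psi_y(x_0,0)$ by \eqref{eqn:mu}, so $a=b=0$ at $(x_0,0)$, and $\Phi_y(x_0,0)=0$. Hence $\Phi\equiv0$.

  Now \eqref{eqn:grad} gives $a\equiv b\equiv0$, that is, $\psi_x\equiv0$ and $\psi_y=V(\psi)>0$. In particular $\eta'=-\psi_x/\psi_y=0$ on the surface. Both $\eta$ and $\psi$ are thus independent of $x$, and by \eqref{eqn:limit} they equal $0$ and $\Psi$.
\end{proof}

The same argument applies at any Froude number. It shows that a nontrivial wave has $I(\mu)<1$ at each point of the bed where $\psi_y>0$ and \eqref{eqn:mu} is admissible. For an irrotational solution of \eqref{eqn:euler}--\eqref{eqn:uni} with $U\equiv0$, this says in dimensional variables that
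\[
  \abs c+\abs{u(x,0)-c}>2\sqrt{gd}\qquad\text{for all } x\in\R,
\]
and $F\ge1$ is the limit of this inequality as $x\to+\infty$.

\end{document}
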